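\documentclass{amsproc}

\usepackage{amsmath,amssymb,amsfonts}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathrm e}
\newcommand{\I}{\mathrm i}
\newcommand{\be}{\mathbf e}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\HN}{\mathcal N}
\newcommand{\Sch}{\mathcal S}
\newcommand{\pois}{\mathcal P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Def}{\mathcal E}
\newcommand{\test}{C_c^\infty}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\bar}{\overline}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

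\begin{document}

\title[Herglotz-Nevanlinna functions on Siegel domains]{Integral representations for Herglotz-Nevanlinna functions on arbitrary Siegel domains}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We characterize by an integral representation the Herglotz-Nevanlinna functions on an arbitrary Siegel domain, in particular on the tube over any open convex cone without lines. The classical linear term is replaced by an explicit integral over the boundary of the dual cone. We determine all domains on which this integral is always linear, and we describe the representing measures on every such tube.
\end{abstract}

\maketitle

\section{Introduction}

A Herglotz-Nevanlinna function on a domain is a holomorphic function whose imaginary part is non-negative. On the upper half-plane these are the transfer functions of passive systems. If a passive system depends on several variables and is causal with respect to a convex cone, then its transfer function lives on the tube over the dual cone. The poly-upper half-plane corresponds to the special case of an orthant. Tubes over cones are in turn the simplest Siegel domains.

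By Nevanlinna's theorem, such a function of one variable is the sum of a real constant, a linear term and an integral against a positive measure. Luger and Nedic proved a characterization of the same shape in two variables \cite{LN17}, and later on every poly-upper half-plane \cite{LN19}. Their measures are subject to a growth condition and a Nevanlinna condition. Nedic and Saksman \cite{NS} translated the latter into a condition on the support of the Fourier transform.

Tubes over general cones were studied by Vladimirov \cite{V69,V78,V79}. The boundary measure, the growth indicator and the comparison of the imaginary part with a Poisson integral all go back to his work. For the light cone in $\R^4$ he found a characterizing representation \cite{V74}, and criteria in terms of the indicator \cite{V77}. The result closest to ours is due to Calzi \cite{Cal}, who treats symmetric Siegel domains. He shows that the imaginary part is a Poisson integral plus a linear term if the domain has no irreducible tube factor of rank at least two. In the other cases there is a non-negative remainder, and his examples of rank two show that it need not even be pluriharmonic. The proofs in \cite{LN17,LN19,Cal} pass by a Cayley transform to a bounded symmetric domain, where the theorem of Kor\'anyi and Puk\'anszky \cite{KP} applies. For a general cone no such model exists.

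Here we prove a representation theorem on every Siegel domain, with no assumption of symmetry, homogeneity or smoothness (Theorem \ref{main}). The main point is a formula for the remainder. It is a surface integral, over the boundary of the dual cone, of the growth indicator evaluated at the normal vector. The proof takes place on the Fourier side. We show that the remainder is given by a local quadratic form, and we bound its density from below by smoothing the function and from above by magnifying the cone at a boundary point.

In Section \ref{sec:linear} we use the formula to find all Siegel domains on which a linear term suffices. Among tubes these are only the linear images of the poly-upper half-plane. In Section \ref{sec:measure} we characterize the representing measures on an arbitrary tube by conditions on the measure alone.

\section{Notation and a short review of known results}

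Throughout, $C\subset\R^n$ is a non-empty open convex cone that contains no line, $\be\in C$ is a fixed point, and
$$T:=\R^n+\I C,\qquad \Gamma:=\{\xi\in\R^n~|~\xi\cdot y\geq0\text{ for all }y\in C\}.$$
The closed cone $\Gamma$ has interior points and contains no line. We fix a smooth probability density $\theta$ with compact support in the interior of $\Gamma$ and put $\theta_\delta:=\delta^{-n}\theta(\cdot/\delta)$. On the boundary of a convex set with interior points, $\sigma$ is the $(n-1)$-dimensional Hausdorff measure and $\nu$ is the inner unit normal, which is unique $\sigma$-almost everywhere. We write $\hat f(z):=\int f(\xi)\E^{\I z\cdot\xi}\diff\xi$, and $\Sch$ is the Schwartz space. The letter $M$ denotes constants that may change from line to line.

We use two classical representation theorems, see \cite{KK} and \cite[Ch.~III]{SW}.

\begin{theorem}[Nevanlinna]\label{nev}
The Herglotz-Nevanlinna functions on the upper half-plane $\C^+$ are exactly the functions
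$$f(\lambda)=a+b\lambda+\frac1\pi\int_\R\left(\frac1{t-\lambda}-\frac t{1+t^2}\right)\diff\mu(t)$$
with $a\in\R$, $b\geq0$, $\mu\geq0$ and $\int(1+t^2)^{-1}\diff\mu(t)<\infty$.
\end{theorem}

Here $b=\lim_{r\to\infty}f(\I r)/(\I r)$, and $\mathrm d\mu=\Im f(t)\diff t$ if $f$ is continuous up to $\R$. The Schwarz-Pick lemma gives
\begin{equation}\label{pick}
|f(\I r)|\leq\max(r/s,s/r)\,|f(\I s)|,\qquad r,s>0.
\end{equation}
Moreover, the integrand equals $(1+t^2)^{-1}\big(\lambda+\frac{1+\lambda^2}{t-\lambda}\big)$, so by dominated convergence
\begin{equation}\label{horizontal}
f(r+\I s)=o(r^2)\quad\text{as }r\to\pm\infty\text{, for fixed }s>0.
\end{equation}

\begin{theorem}[Bochner]\label{boch}
A holomorphic function $F$ on $T$ satisfies $\sup_{y\in C}\|F(\cdot+\I y)\|_2<\infty$ if and only if $F=\hat W$ with $W\in L^2(\Gamma)$. The supremum then equals $(2\pi)^{n/2}\|W\|_2$.
\end{theorem}

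Let $\HN(T)$ be the set of Herglotz-Nevanlinna functions on $T$, with the topology of locally uniform convergence. By Harnack's inequality, for every compact $X\subset T$,
\begin{equation}\label{harnack}
\sup_X|q|\leq M_X|q(\I\be)|,\qquad q\in\HN(T).
\end{equation}
Hence pointwise convergence on $\I C$ implies convergence in $\HN(T)$. Together with $q$, the class contains
$$q_R(z):=\frac{q(Rz)}R\qquad\text{and}\qquad q^{(j)}:=\frac q{1-\I q/j},\qquad R,j>0.$$
By \eqref{pick} we have $|q_R(\I\be)|\leq|q(\I\be)|$ for $R\geq1$. Also $|q^{(j)}|\leq\min(|q|,j)$, and $q^{(j)}\to q$ as $j\to\infty$.

The next two lemmas are essentially contained in \cite{V79}. We include proofs of the versions that we need.

\begin{lemma}\label{bv}
For $q\in\HN(T)$ the limit $q^*:=\lim_{s\downarrow0}q(\cdot+\I s\be)$ exists in $\Sch'$, and $q^*=\hat Z$ for a tempered distribution $Z$ supported in $\Gamma$. The pairing $\langle q^*,f\rangle$ is jointly continuous in $(q,f)\in\HN(T)\times\Sch$, and $|\langle q^*,f\rangle|\leq|q(\I\be)|\,\|f\|$ for a fixed continuous seminorm $\|\cdot\|$ on $\Sch$.
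\end{lemma}

\begin{proof}
Let $0<s\leq1$ and $R=1+|x|$. By \eqref{pick} and \eqref{harnack},
$$|q(x+\I s\be)|\leq\frac{R^2}s\,|q_R(x/R+\I\be)|\leq\frac{M(1+|x|)^2}s\,|q(\I\be)|.$$
Taylor's formula at $s=1$ for $s\mapsto\int q(x+\I s\be)f(x)\diff x$ now shows that the limit exists and equals
\begin{equation}\label{taylor}
\langle q^*,f\rangle=\int q(x+\I\be)(f+\I\partial_\be f)(x)\diff x-\int_0^1\!\!\int s\,q(x+\I s\be)\,\partial_\be^2f(x)\diff x\diff s.
\end{equation}
The bound and the continuity follow. If $q$ is bounded, we get $\supp Z\subset\Gamma$ by applying Theorem \ref{boch} to $q\hat{\theta_\delta}$ and letting $\delta\to0$. The general case follows from $q^{(j)}\to q$.
\end{proof}

The positive tempered measure $\mu:=\Im q^*$ is the \emph{boundary measure} of $q$. It depends vaguely continuously on $q$. For $0\leq\omega\in\test(\R^n)$ we put
$$q^\omega(z):=\langle q(\cdot+z)^*,\omega\rangle,\qquad z\in\bar T.$$
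By the lemma, $q^\omega$ is continuous on $\bar T$ and grows at most polynomially on $\R^n$. On $T$ it equals $\int q(z+x)\omega(x)\diff x$, so it belongs to $\HN(T)$.

\begin{lemma}\label{ind}
Let $q\in\HN(T)$ and $h(y):=\lim_{R\to\infty}q(\I Ry)/(\I R)\geq0$ for $y\in C$. Then $q_R$ converges, as $R\to\infty$, to a function $H\in\HN(T)$ with $H(\I y)=\I h(y)$. On $\pm C$ the distribution $H^*$ is given by $H^*(\pm y)=\pm h(y)$. Moreover, $h(y+y')\geq h(y)$ for $y,y'\in C$.
\end{lemma}

\begin{proof}
By Theorem \ref{nev} the functions $q_R$ converge on $\I C$, hence in $\HN(T)$. The identity $H(\lambda z)=\lambda H(z)$ holds for $\lambda>0$, and therefore on the convex set $\{\lambda\in\C~|~\lambda z\in T\}$. Taking $\lambda=\pm\I$ we get, locally uniformly in $y$,
$$H(\pm y+\I sy')=\mp\I H(\I y\mp sy')=\pm h(y)+\I s\,\partial_{y'}h(y)+O(s^2),\qquad s\downarrow0.$$
This gives $H^*$ on $\pm C$, and $\partial_{y'}h\geq0$ because $\Im H\geq0$.
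\end{proof}

We call $h$ the \emph{growth indicator} of $q$ and extend it to $\bar C$ by
$$h(y):=\inf_{y'\in C}h(y+y').$$
By monotonicity, $h(y)=\lim_{s\downarrow0}h(y+sy')$ for every $y'\in C$. The extension is upper semicontinuous, homogeneous of degree one and bounded on bounded sets. Real translations of $q$ do not change $h$.

We turn to Siegel domains. Let $m\geq0$ and let $\Phi\colon\C^m\times\C^m\to\C^n$ be a Hermitian map such that $\Phi(\zeta):=\Phi(\zeta,\zeta)\in\bar C\setminus\{0\}$ for $\zeta\neq0$. For $p=(\zeta,z)$ and $p'=(\zeta',z')$ in $\C^m\times\C^n$ put
$$\rho(p,p'):=\frac{z-\bar{z'}}{2\I}-\Phi(\zeta,\zeta'),\qquad\rho(p):=\rho(p,p)=\Im z-\Phi(\zeta).$$
The \emph{Siegel domain} and its distinguished boundary are
$$D:=\{p~|~\rho(p)\in C\},\qquad\Sigma:=\{p~|~\rho(p)=0\}.$$
For $m=0$ we have $D=T$ and $\Sigma=\R^n$. The points of $\Sigma$ are $t=(\zeta,x+\I\Phi(\zeta))$, and we write $\mathrm dt=\mathrm d\zeta\diff x$ and $t+\I y=(\zeta,x+\I\Phi(\zeta)+\I y)$.

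Let $\Delta(\xi)$ be the determinant of the Hermitian form $\xi\cdot\Phi$, with $\Delta=1$ if $m=0$. This is a real homogeneous polynomial of degree $m$, positive in the interior of $\Gamma$, and
\begin{equation}\label{gauss}
\int_{\C^m}\E^{-2\xi\cdot\Phi(\zeta)}\diff\zeta=\frac{(\pi/2)^m}{\Delta(\xi)}\qquad\text{if }\xi\in\Gamma,\ \Delta(\xi)\neq0.
\end{equation}
The Szeg\H o kernel of $D$, cf.\ \cite{Kor}, is
$$S(p,p'):=c\int_\Gamma\E^{-2\xi\cdot\rho(p,p')}\Delta(\xi)\diff\xi,\qquad c:=(2\pi)^{-n}(2/\pi)^m.$$
Since $2\Re\rho(p,p')=\rho(p)+\rho(p')+\Phi(\zeta-\zeta')$, it is defined whenever one point lies in $D$ and the other in $\bar D$.

A Herglotz-Nevanlinna function $q$ on $D$ has slices $q_{[\zeta]}(z):=q(\zeta,z+\I\Phi(\zeta))$, which lie in $\HN(T)$ and depend continuously on $\zeta$. If $\mu_\zeta$ are their boundary measures, the \emph{boundary measure} of $q$ is $\mathrm d\mu(t):=\mathrm d\mu_\zeta(x)\diff\zeta$. By Lemma \ref{bv} it is the vague limit of $\Im q(t+\I s\be)\diff t$ as $s\downarrow0$.

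The indicator of $q_{[\zeta]}$ at $y\in C$ is the limit of
$$q(\zeta,\I Ry)/(\I R)=-\I\,(q_{[\zeta]})_R\big(\I y-\I\Phi(\zeta)/R\big).$$
These functions of $\zeta$ are holomorphic and, by \eqref{harnack}, locally uniformly bounded for large $R$. Their limit is real, hence constant, as in the proof of \cite[Thm.~3.1]{LN17}. So all slices have the same indicator $h$, which we call the indicator of $q$.

\section{The theorem on a Siegel domain}

Put $p_0:=(0,\I\be)$ and $D':=\{p\in D~|~S(p,p_0)\neq0\}$. The set $D'$ is dense in $D$; we do not assume that $S$ is free of zeros. For $t\in\Sigma$ and $\xi\in\partial\Gamma$ we define two non-negative kernels on $D$,
$$\pois(p,t):=\frac{|S(p,t)|^2}{S(p,p)},\qquad\Q(p,\xi):=\frac{c\,\Delta(\xi)\E^{-2\xi\cdot\rho(p)}}{2S(p,p)},$$
and two holomorphic kernels on $D'$,
\begin{align*}
K(p,t)&:=\I\left(\frac{2S(p,t)S(t,p_0)}{S(p,p_0)}-\pois(p_0,t)\right),\\
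L(p,\xi)&:=\I\left(\frac{c\,\Delta(\xi)\E^{-2\xi\cdot\rho(p,p_0)}}{S(p,p_0)}-\Q(p_0,\xi)\right).
\end{align*}
We abbreviate $\pois[\mu](p):=\int_\Sigma\pois(p,t)\diff\mu(t)$ and $\Q[\beta](p):=\int_{\partial\Gamma}\Q(p,\xi)\beta(\xi)\diff\sigma(\xi)$.

\begin{theorem}\label{main}
Let $D$ be any Siegel domain. A function $q$ on $D'$ is the restriction of a Herglotz-Nevanlinna function on $D$ if and only if
\begin{equation}\label{rep}
q(p)=a+\int_{\partial\Gamma}L(p,\xi)\beta(\xi)\diff\sigma(\xi)+\int_\Sigma K(p,t)\diff\mu(t).
\end{equation}
Here $a\in\R$, the function $\beta\geq0$ is bounded and Borel, and $\mu$ is a positive Radon measure, subject to the growth condition
\begin{equation}\label{growth}
\pois[\mu]\text{ is locally bounded on }D
\end{equation}
and to the Nevanlinna condition
\begin{equation}\label{nevcond}
\int_{\partial\Gamma}(\Im L-\Q)(p,\xi)\beta(\xi)\diff\sigma(\xi)+\int_\Sigma(\Im K-\pois)(p,t)\diff\mu(t)=0,\qquad p\in D'.
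\end{equation}

The data are unique: $a=\Re q(p_0)$, the measure $\mu$ is the boundary measure of $q$, and $\beta=h(\nu)$ almost everywhere on $\partial\Gamma\cap\{\Delta\neq0\}$, where $h$ is the growth indicator of $q$. For all $p\in D$,
\begin{equation}\label{poisson}
\Im q(p)=\pois[\mu](p)+\frac{\int_{\partial\Gamma}h(\nu(\xi))\,\E^{-2\xi\cdot\rho(p)}\Delta(\xi)\diff\sigma(\xi)}{2\int_\Gamma\E^{-2\xi\cdot\rho(p)}\Delta(\xi)\diff\xi}.
\end{equation}
\end{theorem}

We refer to the last summand, which is $\Q[h(\nu)]$, as the \emph{term at infinity}.

\begin{remark}
Let $b\in\R^n$ satisfy $b\cdot\Phi=0$. Then $b\cdot\nabla\Delta=0$, and the divergence theorem gives
\begin{equation}\label{div}
\Q[b\cdot\nu](p)=b\cdot\Im z,\qquad\int_{\partial\Gamma}L(p,\xi)\,b\cdot\nu(\xi)\diff\sigma(\xi)=b\cdot z.
\end{equation}
On the poly-upper half-plane, $\nu$ takes only the $n$ coordinate vectors as values, so $h(\nu)=b\cdot\nu$ for some $b\in[0,\infty)^n$. The first integral in \eqref{rep} is then $b\cdot z$, and the first integral in \eqref{nevcond} vanishes. With $\be=(1,\dots,1)$, the kernel $\pi^nK$ is that of \cite{LN19}, and we recover the representations of \cite{LN17,LN19}.
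\end{remark}

The theorem rests on an identity for tubes. Call a non-empty closed convex set $V\subset\R^n$ \emph{admissible} if $V+\Gamma\subset V$. Its inner normals lie in $\bar C$. For $\phi\in\Sch$ let $G_\phi:=\hat{\phi\chi_V}$. This function is bounded on $\R^n$ together with all its derivatives.

\begin{proposition}\label{green}
Let $q\in\HN(T)$ have boundary measure $\mu$ and indicator $h$, and let $V$ be admissible. Then for all $\phi\in\Sch$,
\begin{equation}\label{eqgreen}
\Im\big\langle q^*,G_\phi\bar{\hat\phi}\,\big\rangle=\int_{\R^n}|G_\phi|^2\diff\mu+\frac{(2\pi)^n}2\int_{\partial V}|\phi|^2h(\nu)\diff\sigma.
\end{equation}
\end{proposition}

Step 1 below uses Matheron's formula for the derivative of a covariogram \cite{Mat}. Step 5 follows the blow-up method of the calculus of variations \cite{FM}.

\begin{proof}
It suffices to treat $\phi\in\test$. Indeed, if such functions $\phi_j$ converge in $\Sch$, then \eqref{eqgreen} for $\phi_j-\phi_k$ shows that $(G_{\phi_j})$ is a Cauchy sequence in $L^2(\mu)$, and we can pass to the limit in every term. For $\phi,\psi\in\test$ put
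$$A(\phi,\psi):=\big\langle q^*,G_\phi\bar{\hat\psi}\,\big\rangle=(2\pi)^n\big\langle Z*(\phi\chi_V),\bar\psi\,\big\rangle.$$

\smallskip
\emph{Step 1: the identity for regular functions.} Assume that $q$ is continuous on $\bar T$ and that $q_R$ converges locally uniformly on $\R^n\setminus\{0\}$. Then $|q(t)|\leq M(1+|t|)$ on $\R^n$. The limit is continuous, so by Lemma \ref{ind} its value at $ry$ is $rh(y)$ for $y\in\bar C\setminus\{0\}$ and real $r\neq0$.

Let $\Theta(t):=\int_0^12(1-s)\hat\theta(st)\diff s$. This is the transform of a probability measure with compact support in $\Gamma$. Since $\int_0^1(1-s)\cos(sr)\diff s\geq0$ for real $r$, and $\hat\theta\in\Sch$, we have
$$0\leq\Re\Theta\leq1=\Theta(0),\qquad|\Theta(t)|\leq\frac M{1+|t|},\qquad|\Im\Theta(t)|\leq M\min(|t|,|t|^{-1}).$$
Dirichlet's integral gives $\int_\R\Im\Theta(ry)\,r^{-1}\diff r=\pi$ for $y\in\bar C\setminus\{0\}$.

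Write $G=G_\phi$. The function $q(t)\Theta(t/R)G(t)$ is the transform of an $L^2$-function supported in $V$. By Plancherel's theorem, its inner products with $\hat\phi$ and with $G$ agree. Therefore
\begin{equation}\label{split}
\Im A(\phi,\phi)=\lim_{R\to\infty}\left(\int\Re\Theta(t/R)\,|G(t)|^2\diff\mu(t)+\int\Re q_R\,\Im\Theta\diff\lambda_R\right),
\end{equation}
where $\mathrm d\lambda_R(t):=R^{n+1}|G(Rt)|^2\diff t$. The first integral tends to $\int|G|^2\diff\mu$, by Fatou's lemma and $\Re\Theta\leq1$.

To find the limit of $\lambda_R$, let $\gamma(\eta):=(2\pi)^{-n}\int\E^{\I\eta\cdot t}|G(t)|^2\diff t$. By Plancherel's theorem,
$$\gamma(\eta)-\gamma(0)=\int_{V\cap(V+\eta)}\big(\phi(\xi-\eta)-\phi(\xi)\big)\bar{\phi(\xi)}\diff\xi-\int_{V\setminus(V+\eta)}|\phi|^2\diff\xi.$$
A line with direction $\eta$ meets $V\setminus(V+\eta)$ at most in a segment of length $\leq|\eta|$, which starts where the line enters $V$. Hence $|\gamma(\eta)-\gamma(0)|\leq M|\eta|$, and
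\begin{equation}\label{covario}
\lim_{R\to\infty}R\big(\gamma(\eta/R)-\gamma(0)\big)=-\int_V(\eta\cdot\nabla\phi)\bar\phi\diff\xi-\int_{\partial V}|\phi|^2\max(\eta\cdot\nu,0)\diff\sigma.
\end{equation}
Averaging the first of these facts over $|\eta|\leq1/s$ gives $\int_{|t|>s}|G|^2\diff t\leq M/s$, that is,
\begin{equation}\label{tail}
\lambda_R(\{|t|>s\})\leq M/s,\qquad R,s>0.
\end{equation}

Let $w=\hat k\in\test(\R^n\setminus\{0\})$. All moments of $k$ vanish, so only the even part of \eqref{covario} contributes when we integrate against $k$. Using $\pi|x|=\int_\R(1-\cos rx)r^{-2}\diff r$ we obtain
\begin{align*}
\int w\diff\lambda_R&=(2\pi)^n\int k(\eta)R\big(\gamma(\eta/R)-\gamma(0)\big)\diff\eta\\
&\longrightarrow(2\pi)^{n-1}\int_{\partial V}|\phi|^2\int_\R w(r\nu)\frac{\mathrm dr}{r^2}\diff\sigma.
\end{align*}
This identifies the vague limit of $\lambda_R$ on $\R^n\setminus\{0\}$.

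The second integrand in \eqref{split} is bounded by $M(R^{-1}+|t|)\min(|t|,|t|^{-1})$. By \eqref{tail} and $\lambda_R(\R^n)=R\|G\|_2^2$, the regions $|t|<\delta$ and $|t|>1/\delta$ contribute $O(\delta)$, uniformly in $R\geq1$. Between them the integrand converges uniformly. So the second integral tends to
$$(2\pi)^{n-1}\int_{\partial V}|\phi|^2h(\nu)\int_\R\Im\Theta(r\nu)\frac{\mathrm dr}r\diff\sigma=\frac{(2\pi)^n}2\int_{\partial V}|\phi|^2h(\nu)\diff\sigma,$$
and \eqref{eqgreen} holds.

\smallskip
\emph{Step 2: one inequality in general.} The real matrices $B$ with $B(\bar C\setminus\{0\})\subset C$ form an open set. It contains $y\mapsto(\ell\cdot y)\be$ for $\ell$ in the interior of $\Gamma$. Choose a smooth probability density $\alpha$ with compact support in this set. For $q\in\HN(T)$ and $\varepsilon>0$ let
$$\widetilde q(z):=\int q(z+\varepsilon Bz+\I\varepsilon\be)\,\alpha(B)\diff B.$$
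This function lies in $\HN(T)$ and is continuous on $\bar T$.

For real $t\neq0$ the affine map $B\mapsto t+\varepsilon Bt$ is onto $\R^n$. It carries $\alpha$ to a density $\alpha_t\in\test(\R^n)$ that depends continuously on $t$. By Lemma \ref{bv},
$$\widetilde q_R(t)=\int q_R(x+\I\varepsilon\be/R)\,\alpha_t(x)\diff x\longrightarrow\langle H^*,\alpha_t\rangle$$
locally uniformly in $t\neq0$. Thus Step 1 applies to $\widetilde q$. Its indicator on $C$ is $\int h(y+\varepsilon By)\alpha(B)\diff B\geq h(y)$, and the inequality persists on $\bar C$.

Now let $\varepsilon\to0$, so that $\widetilde q\to q$. The left side of \eqref{eqgreen} is continuous in $q$, and $\int|G_\phi|^2\diff\mu$ is lower semicontinuous. Hence \eqref{eqgreen} holds with $\geq$. In particular $G_\phi\in L^2(\mu)$, and
$$\Def_{q,V}(\phi,\psi):=\frac{A(\phi,\psi)-\bar{A(\psi,\phi)}}{2\I}-\int G_\phi\bar{G_\psi}\diff\mu$$
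is a Hermitian form $\Def$ on $\test$ with
\begin{equation}\label{lower}
\frac{(2\pi)^n}2\int_{\partial V}|\phi|^2h(\nu)\diff\sigma\leq\Def(\phi,\phi)\leq|A(\phi,\phi)|\leq M_\phi|q(\I\be)|.
\end{equation}
It follows that $\Def$ is continuous. The constant $M_\phi$ depends on neither $q$ nor $V$.

\smallskip
\emph{Step 3: the form $\Def$ is given by a measure.} We first show that $\Def(\phi,\psi)=0$ if $\phi$ and $\psi$ have disjoint supports. For $\xi\neq\xi'$, at least one of $\pm(\xi-\xi')$ lies outside the closed set $\Gamma$. By a partition of unity and by symmetry we may thus assume that $\supp\phi$ does not meet $\supp\psi+\Gamma$. Then $A(\psi,\phi)=0$. With $f_\delta:=(\phi\chi_V)*\theta_\delta$ and $g_\varepsilon:=(\psi\chi_V)*\theta_\varepsilon$ we have
$$\int\hat{f_\delta}\,\bar{\hat{g_\varepsilon}}\diff\mu=\frac{(2\pi)^n}{2\I}\left(\int(Z*f_\delta)\,\bar{g_\varepsilon}\diff\xi-\int f_\delta\,\bar{Z*g_\varepsilon}\diff\xi\right).$$
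The last integral vanishes for small $\delta$. The function $Z*f_\delta$ is smooth and supported in $V$, so the preceding integral tends to $\int(Z*f_\delta)\bar\psi\diff\xi$ as $\varepsilon\to0$. We then let $\delta\to0$. Dominated convergence on the left gives $\int G_\phi\bar{G_\psi}\diff\mu=A(\phi,\psi)/(2\I)$, as claimed.

The Schwartz kernel of $\Def$ is therefore supported on the diagonal. Put $e_x(\xi):=\E^{-\I x\cdot\xi}$. The function
$$\Pi(x):=\Def_{q,V}(e_x\phi,e_x\phi)=\Def_{q(\cdot+x),V}(\phi,\phi)$$
is the Fourier transform of a distribution supported at the origin, hence a polynomial. By \eqref{lower} we have $0\leq\Pi(x)\leq M_\phi|q(x+\I\be)|$.

Let $y\in C$ and choose $s>0$ with $\be-sy\in C$. Applying \eqref{horizontal} to $\lambda\mapsto q(x+\I(\be-sy)+\lambda y)$ gives $\Pi(x+ry)=o(r^2)$. A non-negative polynomial in $r$ with this property is constant. Since $C$ spans $\R^n$, the polynomial $\Pi$ is constant. In particular, $\Def$ is unchanged by real translations of $q$.

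Polarization now gives $\Def(e_x\phi,\psi)=\Def(\phi,\bar{e_x}\psi)$, and Fourier inversion gives $\Def(g\phi,\psi)=\Def(\phi,\bar g\psi)$ for $g\in\test$. Define a distribution by $\kappa(\phi):=\Def(\phi,\psi_0)$, where $\psi_0\in\test$ is real and equals $1$ near $\supp\phi$. Then $\Def(\phi,\psi)=\kappa(\phi\bar\psi)$. If $\phi\geq0$, then $\phi$ is the limit of the squares $(\psi_0\sqrt{\phi+\varepsilon})^2$ as $\varepsilon\downarrow0$, so $\kappa(\phi)\geq0$. Thus $\kappa$ is a positive measure. It is carried by $\partial V$, because $G_\phi=\hat\phi$ if $\phi$ is supported in the interior of $V$, and $G_\phi=0$ if $\phi$ is supported outside $V$.

\smallskip
\emph{Step 4: half-spaces.} Suppose first that $n=1$ and $V=[0,\infty)$. The functions $1$, $\lambda$ and $(t-\lambda)^{-1}$ correspond to $Z=\delta_0$, $Z=\I\delta_0'$ and $Z=\I\E^{-\I t\xi}\chi_V$. For them, $\Im A(\phi,\phi)$ equals $0$, $\pi|\phi(0)|^2$ and $\pi|G_\phi(t)|^2$, respectively. By Theorem \ref{nev} and Fubini's theorem in \eqref{taylor}, the identity \eqref{eqgreen} holds in this case for every $q$.

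For general $n$, let $\nu\in\bar C$ be a unit vector and $V_0:=\{\xi~|~\xi\cdot\nu\geq0\}$. Choose orthonormal coordinates with $\nu=(1,0,\dots,0)$ and let $\phi(\xi)=\phi_1(\xi_1)\phi_2(\xi')$. We claim that the function $H$ of Lemma \ref{ind} satisfies
\begin{equation}\label{half}
\Def_{H,V_0}(\phi,\phi)=\frac{(2\pi)^n}2\,h(\nu)\int_{\partial V_0}|\phi|^2\diff\sigma.
\end{equation}
By the translation invariance from Step 3, we may replace $H$ by $H^\omega$, where $\int\omega=1$. For real $t'$, the function $f(\lambda):=H^\omega(\lambda,t')$ is a Herglotz-Nevanlinna function that is continuous up to $\R$. As $r\to\infty$, the functions $z\mapsto H(z+\I r\nu)/r=H(\I\nu+z/r)$ tend to the constant $\I h(\nu)$ on $\I C$, hence in $\HN(T)$. By Lemma \ref{bv} it follows that $f(\I r)/(\I r)\to h(\nu)$. We apply the case $n=1$ to $f$ and $\phi_1$, multiply by $|\hat{\phi_2}(t')|^2$ and integrate over $t'$. This gives \eqref{half}.

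\smallskip
\emph{Step 5: the opposite inequality.} For $\xi_0\in\partial V$ and $0<r\leq1$ let $V_r:=(V-\xi_0)/r$. A change of variables gives
\begin{equation}\label{scale}
r^{1-n}\int\Big|\phi\Big(\frac{\xi-\xi_0}r\Big)\Big|^2\diff\kappa(\xi)=\Def_{q_{1/r},V_r}(\phi,\phi).
\end{equation}
By \eqref{lower}, the right side is bounded uniformly in $\xi_0$ and $r$. Hence balls of radius $r\leq1$ have $\kappa$-measure at most $Mr^{n-1}$, and so $\mathrm d\kappa=k\diff\sigma$ with a bounded function $k$.

Almost every $\xi_0\in\partial V$ is a Lebesgue point of $k$ and has a unique normal $\nu$. Fix such a point, and take $V_0$ and $\phi$ as in Step 4. By convexity, the normals at nearby points tend to $\nu$. So, as $r\to0$, the left side of \eqref{scale} tends to $k(\xi_0)\int_{\partial V_0}|\phi|^2\diff\sigma$.

On the right we have $q_{1/r}\to H$, and $\hat{\phi\chi_{V_r}}\to\hat{\phi\chi_{V_0}}$ uniformly with all derivatives. Thus the term $\Im A(\phi,\phi)$ converges, by Lemma \ref{bv}, while the subtracted integral is lower semicontinuous. The limit of the right side is therefore at most $\Def_{H,V_0}(\phi,\phi)$. By \eqref{half} we conclude that $k\leq\frac12(2\pi)^nh(\nu)$ almost everywhere. Together with \eqref{lower}, this proves \eqref{eqgreen}.
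\end{proof}

We need the following special case, along with a bound for its left side.

\begin{lemma}\label{jet}
Let $q\in\HN(T)$, $y\in C$ and $G(z):=\int_\Gamma\Delta(\xi)\E^{\I(z+\I y)\cdot\xi}\diff\xi$. Then
\begin{align}
\Im\big[\Delta(-\I\partial)(qG)\big](\I y)&=\frac1{(2\pi)^n}\int|G|^2\diff\mu+\frac12\int_{\partial\Gamma}\Delta^2\E^{-2y\cdot\xi}h(\nu)\diff\sigma\label{jet1}\\
&\leq(2m+1)\Im q(\I y)\int_\Gamma\Delta^2\E^{-2y\cdot\xi}\diff\xi.\label{jet2}
\end{align}
\end{lemma}

\begin{proof}
Take $V=\Gamma$ and a function $\phi\in\Sch$ that equals $\Delta(\xi)\E^{-y\cdot\xi}$ on $\Gamma$, so that $G=G_\phi$. If $g$ is bounded and holomorphic on $T$, Theorem \ref{boch} gives $gG=\hat W$ with $W\in L^2(\Gamma)$, and
\begin{equation}\label{bounded}
\big[\Delta(-\I\partial)(gG)\big](\I y)=\int_\Gamma W\phi\diff\xi,\qquad\Big|\int_\Gamma W\phi\diff\xi\Big|\leq\|g\|_\infty\int_\Gamma\phi^2\diff\xi.
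\end{equation}
So $[\Delta(-\I\partial)(qG)](\I y)=(2\pi)^{-n}\langle q^*,G\bar{\hat\phi}\rangle$ for bounded $q$, and for all $q$ because $q^{(j)}\to q$. Now \eqref{jet1} is \eqref{eqgreen}.

For \eqref{jet2}, write $q(\I y)=a+\I u$. We may assume that $u>0$, since otherwise $q$ is a real constant. The function $f:=(q-a-\I u)/(q-a+\I u)$ satisfies $|f|<1$ and $f(\I y)=0$, and $q-a=\I u(1+f)/(1-f)$. Hence $q-a$ has the same derivatives at $\I y$, up to order $m$, as $g:=\I u(1+2f+\dots+2f^m)$. The constant $a$ does not contribute to the left side of \eqref{jet1}, and $\|g\|_\infty\leq(2m+1)u$. It remains to apply \eqref{bounded}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q$ be a Herglotz-Nevanlinna function on $D$ with boundary measure $\mu$ and indicator $h$. We start with \eqref{poisson}. The maps
\begin{equation}\label{heis}
(\zeta,z)\mapsto\big(\zeta+\zeta_0,\ z+x_0+2\I\Phi(\zeta,\zeta_0)+\I\Phi(\zeta_0)\big),\qquad\zeta_0\in\C^m,\ x_0\in\R^n,
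\end{equation}
preserve $\rho(p,p')$ and $\mathrm dt$, and they turn slices into real translates of slices. It is therefore enough to consider $p=(0,\I y)$.

Put $F(z):=\int_\Gamma\Delta(\xi)\E^{\I(z+\I y)\cdot\xi}\diff\xi$, so that $S((\zeta,z),p)=cF(z)$, and
$$J_q(\zeta):=\Im\big[\Delta(-\I\partial_z)\big(q(\zeta,z)F(z)\big)\big]_{z=\I y+2\I\Phi(\zeta)}.$$
Formula \eqref{jet1}, for the slice $q_{[\zeta]}$ and the point $y+\Phi(\zeta)$, reads
\begin{equation}\label{slice}
J_q(\zeta)=\frac1{(2\pi)^n}\int|F(x+\I\Phi(\zeta))|^2\diff\mu_\zeta(x)+\frac12\int_{\partial\Gamma}\Delta^2\E^{-2\xi\cdot(y+\Phi(\zeta))}h(\nu)\diff\sigma.
\end{equation}
We claim that
\begin{equation}\label{claim}
\int_{\C^m}J_q(\zeta)\diff\zeta=(\pi/2)^mF(\I y)\Im q(p).
\end{equation}
Since $J_q\geq0$, we may first average over the rotations $\zeta\mapsto\E^{\I s}\zeta$. This replaces $q(\zeta,z)$ by $q(0,z)$, so we may assume that $q=q(z)\in\HN(T)$. If $q$ is bounded, then $qF=\hat W$ with $W\in L^2(\Gamma)$, and
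$$J_q(\zeta)=\Im\int_\Gamma W(\xi)\Delta(\xi)\E^{-\xi\cdot(y+2\Phi(\zeta))}\diff\xi.$$
In this case \eqref{claim} follows from \eqref{gauss} and Fubini's theorem.

For general $q$ we use $q^{(j)}\to q$ and need an integrable majorant. Choose $\varepsilon>0$ smaller than the distance from $y$ to $\partial C$. For $v\in\bar C\setminus\{0\}$, estimate \eqref{pick} for $\lambda\mapsto q(\I y+(\lambda-\I\varepsilon)v/|v|)$ gives $|q(\I y+\I v)|\leq(1+|v|/\varepsilon)|q(\I y)|$. By \eqref{jet2} and $|q^{(j)}|\leq|q|$ we get
$$0\leq J_{q^{(j)}}(\zeta)\leq M(1+|\zeta|^2)\int_\Gamma\Delta^2\E^{-2\xi\cdot(y+\Phi(\zeta))}\diff\xi.$$
The right side is integrable over $\C^m$, because in the interior of $\Gamma$
$$\Delta(\xi)^2\int_{\C^m}(1+|\zeta|^2)\E^{-2\xi\cdot\Phi(\zeta)}\diff\zeta=(\pi/2)^m\Delta(\xi)\big(1+\tfrac12\operatorname{tr}[(\xi\cdot\Phi)^{-1}]\big)$$
is a polynomial in $\xi$. This proves \eqref{claim}.

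We now integrate \eqref{slice} over $\zeta$, use \eqref{gauss} and \eqref{claim}, and multiply by $c(2/\pi)^m$. The result is the case $p'=p$ of
\begin{multline}\label{kernel}
\frac{q(p)-\bar{q(p')}}{2\I}\,S(p,p')\\
=\int_\Sigma S(p,t)S(t,p')\diff\mu(t)+\frac c2\int_{\partial\Gamma}\E^{-2\xi\cdot\rho(p,p')}\Delta\,h(\nu)\diff\sigma.
\end{multline}
This case is \eqref{poisson}, and it implies \eqref{growth}. By the Cauchy-Schwarz inequality and Vitali's theorem, the first integral is then holomorphic in $(p,\bar{p'})$, and so are the other terms. Hence \eqref{kernel} holds on all of $D\times D$. Taking $p'=p_0$, and using \eqref{poisson} at $p_0$, we obtain \eqref{rep} with $a=\Re q(p_0)$ and $\beta=h(\nu)$. Subtracting \eqref{poisson} from the imaginary part of \eqref{rep} gives \eqref{nevcond}.

Conversely, suppose that $(a,\beta,\mu)$ satisfies the stated conditions. As above, \eqref{growth} implies that \eqref{rep} defines a holomorphic function $q$ on $D'$. By \eqref{nevcond},
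\begin{equation}\label{imag}
\Im q=\pois[\mu]+\Q[\beta]\geq0.
\end{equation}
By Riemann's extension theorem, $(q-\I)/(q+\I)$ extends holomorphically to $D$, with modulus at most $1$. By the maximum principle the extension omits the value $1$. So $q$ extends to a Herglotz-Nevanlinna function on $D$, and \eqref{imag} holds there by continuity.

It remains to prove uniqueness. Evaluation at $p_0$ gives $a=\Re q(p_0)$. The function $t'\mapsto\pois(t'+\I s\be,t)=\pois(t+\I s\be,t')$ is a probability density, by \eqref{poisson} for the constant function $\I$. It concentrates at $t$ as $s\downarrow0$, as one sees from \eqref{heis} and the dilations $(\zeta,z)\mapsto(\sqrt s\,\zeta,sz)$. Fatou's lemma thus gives
\begin{equation}\label{fatou}
\int f\diff\tau\leq\liminf_{s\downarrow0}\int f(t)\,\pois[\tau](t+\I s\be)\diff t
\end{equation}
for all positive Radon measures $\tau$ and all $0\leq f\in C_c(\Sigma)$.

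Let $(a,\beta,\mu)$ be any data for $q$, and let $\mu_q$ be the boundary measure of $q$. By \eqref{imag} and \eqref{fatou} we have $\mu\leq\mu_q$. The positive measure $\tau:=\mu_q-\mu$ satisfies $\pois[\tau]=\Q[\beta-h(\nu)]\leq M\Q[1]$. Since $\Q[1]$ is a homogeneous function of $\rho(p)$ of degree one, \eqref{fatou} shows that $\tau=0$. Hence $\Q[\beta-h(\nu)]=0$. The Laplace transform is injective, so $(\beta-h(\nu))\Delta=0$ almost everywhere on $\partial\Gamma$.
\end{proof}

\begin{remark}
On the poly-upper half-plane, \eqref{kernel} is the decomposition found by Nedic \cite{Ned}. On a symmetric Siegel domain, \eqref{poisson} evaluates the remainder that appears in \cite{Cal}.
\end{remark}

\begin{example}\label{light}
Let $m=0$ and $C=\{y\in\R^3~|~y_0>\sqrt{y_1^2+y_2^2}\}$. Then $\Gamma=\bar C$, and the term at infinity is
\begin{equation}\label{eqlight}
\frac{(y_0^2-y_1^2-y_2^2)^{3/2}}{2\pi}\int_0^{2\pi}\frac{h(1,\cos s,\sin s)}{(y_0-y_1\cos s-y_2\sin s)^2}\diff s.
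\end{equation}
The Herglotz-Nevanlinna function
$$q(z)=2\left(\frac1{z_0+z_1}+\frac1{z_0-z_1}\right)^{-1}=z_0-\frac{z_1^2}{z_0}$$
has $h(1,\cos s,\sin s)=\sin^2s$, and its measure is $\pi t_1^2\diff t_1\diff t_2$ on the plane $t_0=0$. At $y=(1,r,0)$ the expression \eqref{eqlight} equals $(1-r^2)/(1+\sqrt{1-r^2})$, so it is not linear. For $z=(\I,0,0)$ and $t_0=0$ we have $\pois(z,t)=2\pi^{-2}(1+t_1^2+t_2^2)^{-3}$, which gives $\pois[\mu](z)=\frac12$. At this point \eqref{poisson} reads $1=\frac12+\frac12$.
\end{example}

\section{Properties of the term at infinity}\label{sec:linear}

We now ask on which domains the representation keeps the shape that it has in \cite{LN17}. Let $C_\Phi$ be the convex cone generated by the values $\Phi(\zeta)$. It is closed, since it is generated by a compact convex set that avoids the origin, or is $\{0\}$.

We use the following observation twice. Suppose that $v$ is homogeneous of degree one and that $v(\rho(p))$ is pluriharmonic on $D$. Then
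\begin{equation}\label{linear}
v(y)=b\cdot y\quad\text{for some }b\in\R^n\text{ with }b\cdot\Phi=0.
\end{equation}
Indeed, restriction to $\zeta=0$ shows that the Hessian of $v$ vanishes, so $v(y)=b\cdot y$. Then the Hermitian form $b\cdot\Phi(\zeta)$ is pluriharmonic, hence zero.

\begin{theorem}\label{class}
For a Siegel domain $D$ the following are equivalent.
\begin{itemize}
\item[(i)] Every Herglotz-Nevanlinna function on $D$, with boundary measure $\mu$, satisfies $\Im q=b\cdot\Im z+\pois[\mu]$ for some $b\in\Gamma$.
\item[(ii)] The Poisson integral of every such boundary measure is pluriharmonic.
\item[(iii)] $\bar C=C_\Phi+[0,\infty)\nu_1+\dots+[0,\infty)\nu_k$, where $k\geq0$ and the vectors $\nu_j$ are linearly independent modulo the span of $C_\Phi$.
\end{itemize}
In this case the first integral in \eqref{rep} equals $b\cdot z$.
\end{theorem}

Condition (iii) says that $D$ is linearly equivalent to $D_0\times(\C^+)^k$, where $D_0$ is a point or a Siegel domain whose closed cone is generated by its Hermitian map.

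\begin{proof}
Assume (iii). Then
\begin{equation}\label{dual}
\Gamma=\{\xi~|~\xi\cdot\Phi\geq0\text{ and }\xi\cdot\nu_j\geq0\text{ for all }j\}.
\end{equation}
At a point of $\partial\Gamma$ with $\Delta\neq0$, the form $\xi\cdot\Phi$ is positive definite, so $\xi\cdot\nu_j=0$ for some $j$. If the normal there is unique, it is a positive multiple of $\nu_j$. Choose $b$ with $b\cdot\Phi=0$ and $b\cdot\nu_j=h(\nu_j)$ for all $j$. Then $b\in\Gamma$ and $\Delta\,h(\nu)=\Delta\,b\cdot\nu$ almost everywhere. Now \eqref{div} gives (i) and the last assertion. Clearly (i) implies (ii).

Assume (ii). Let $N$ be the support of the image of the measure $\Delta\diff\sigma$ under $\nu$. It is a closed set of unit vectors in $\bar C$. For $\ell,\ell'$ in the interior of $\Gamma$ and $0<s<1$, consider
$$q(\zeta,z)=(\ell\cdot z)^{1-s}(\ell'\cdot z)^s.$$
This is a Herglotz-Nevanlinna function with the continuous indicator $h(y)=(\ell\cdot y)^{1-s}(\ell'\cdot y)^s$. By (ii) and \eqref{poisson}, its term at infinity is pluriharmonic. By \eqref{linear} and \eqref{div} we get $\Q[h(\nu)]=\Q[b\cdot\nu]$ for some $b$ with $b\cdot\Phi=0$. Injectivity of the Laplace transform gives $h(y)=b\cdot y$ on $N$.

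Suppose that $\nu_1,\dots,\nu_k\in N$ are distinct and that $\sum c_j\nu_j$ lies in the span of $C_\Phi$. Then $\sum c_jh(\nu_j)=0$ for each of the above indicators, that is,
$$\sum_{j=1}^kc_j\,(\ell\cdot\nu_j)\left(\frac{\ell'\cdot\nu_j}{\ell\cdot\nu_j}\right)^s=0,\qquad0<s<1.$$
The points $\nu_j/(\ell\cdot\nu_j)$ are distinct, so we can choose $\ell'$ such that the $k$ quotients are distinct. Then all $c_j$ vanish. Hence $N$ is a finite set $\{\nu_1,\dots,\nu_k\}$, linearly independent modulo the span of $C_\Phi$.

Let $\Gamma'\supset\Gamma$ be the right side of \eqref{dual}. If $\Gamma'\neq\Gamma$, the interior of $\Gamma'$ meets $\partial\Gamma$ in a set of positive $\sigma$-measure. On this set $\Delta>0$, so it contains a point $\xi$ with $\nu(\xi)=\nu_j$ for some $j$. As $\Gamma$ is a cone, $\xi\cdot\nu(\xi)=0$. But $\xi\cdot\nu_j>0$ in the interior of $\Gamma'$. This contradiction proves \eqref{dual}, and (iii) follows by duality.
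\end{proof}

\begin{corollary}
A tube $\R^n+\I C$ has property {\rm(i)} if and only if $C$ is simplicial. Property {\rm(i)} fails on every product of Siegel domains in which one factor is a tube over a non-simplicial cone.
\end{corollary}

\begin{proof}
For $m=0$, condition (iii) says that $C$ is simplicial. In general, (iii) implies that the extreme rays of $\bar C$ outside $C_\Phi$ are linearly independent. The extreme rays of a tube factor are among them.
\end{proof}

An irreducible symmetric cone of rank at least two is not simplicial. So the hypothesis in Calzi's theorem is necessary, as he suggested in the introduction of \cite{Cal}.

Although the term at infinity need not be linear, the measure determines it up to a linear function.

\begin{proposition}\label{fibre}
Let $q$ be a Herglotz-Nevanlinna function on $D$ with indicator $h$. The Herglotz-Nevanlinna functions with the same boundary measure are exactly the functions $q+a+b\cdot z$, where $a\in\R$, $b\in\R^n$, $b\cdot\Phi=0$ and $h(y)+b\cdot y\geq0$ on $C$.
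\end{proposition}

\begin{proof}
If $q_1$ has the same measure as $q$, then \eqref{poisson} and \eqref{linear} give $q_1=q+a+b\cdot z$ with $b\cdot\Phi=0$. Its indicator $h(y)+b\cdot y$ is non-negative. Conversely, for such $a$ and $b$, the imaginary part of $q+a+b\cdot z$ is $\pois[\mu]+\Q[h(\nu)+b\cdot\nu]\geq0$ by \eqref{div}. The boundary measure is unchanged because $b\cdot\Im z$ vanishes on $\Sigma$.
\end{proof}

\section{The representing measures on a tube domain}\label{sec:measure}

Condition \eqref{nevcond} couples $\mu$ with $\beta$. On a tube the measures can be described without reference to $\beta$. For an orthant, the spectral condition below is that of Nedic and Saksman \cite{NS}.

\begin{theorem}\label{measures}
A positive Borel measure $\mu$ on $\R^n$ is the representing measure of a Herglotz-Nevanlinna function on $\R^n+\I C$ if and only if it satisfies the growth conditions
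\begin{gather}
\int_{\R^n}\frac{\mathrm d\mu(t)}{(1+|t|)^{n+2}}<\infty,\label{g1}\\
\sup_{y\in C,\ |y|=1}\ \int_\R\frac{\mu(X+ry)}{1+r^2}\diff r<\infty\quad\text{for every compact }X\subset\R^n,\label{g2}
\end{gather}
and the spectral condition
\begin{equation}\label{spec}
\supp\hat\mu\subset\Gamma\cup(-\Gamma).
\end{equation}
\end{theorem}

\begin{proof}
Let $\mu$ be the boundary measure of $q\in\HN(T)$. Lemma \ref{bv} gives \eqref{spec}. Applied to $q_R$ with $R\geq1$, it gives $\mu(\{|t|\leq R\})\leq MR^{n+1}$, and hence \eqref{g1}. Choose $0\leq\omega\in\test$ with $\omega\geq1$ on $X$. Theorem \ref{nev}, applied to $\lambda\mapsto q^\omega(\lambda y)$, bounds the integral in \eqref{g2} by $\pi\Im q^\omega(\I y)$. This is bounded for $|y|=1$, because $q^\omega$ is continuous on $\bar T$.

Now assume the three conditions. By \eqref{g2}, the formula
$$w(x+\I y):=\frac1\pi\int_\R\mu(x+ry)\frac{\mathrm dr}{1+r^2}$$
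defines a positive Radon measure on $T$. Here $\mu(x+ry)$ stands for the measure $f\mapsto\iint f(t-ry+\I y)\diff\mu(t)\diff y$. We shall make $w$ pluriharmonic by adding a non-negative function of $y$.

We first show that each $\partial_{x_l}w$ is pluriharmonic. Take $\eta\in\Sch(\R)$ with $\eta(0)=1$ and $\hat\eta\in\test$. Define $w_R$ like $w$, with the extra factor $\eta(r/R)$ in the integral. Then $w_R\to w$ as distributions. Since $(1-\I r)(1+\I r)=1+r^2$, we have
$$4\pi\,\partial_{z_j}\partial_{\bar z_k}w_R=\partial_{x_j}\partial_{x_k}\Lambda_R,\qquad\Lambda_R:=\int_\R\mu(x+ry)\eta(r/R)\diff r.$$

The distribution $\Lambda_R$ arises from $\mu$ by the Fourier multiplier $R\hat\eta(Ry\cdot\xi)$. For $y$ in a compact subset of $C$, there is $\delta>0$ such that $|y\cdot\xi|\geq\delta|\xi|$ in a conic neighbourhood of $\Gamma\cup(-\Gamma)$. By \eqref{spec} we may therefore multiply the multiplier by $\psi(R\xi)$, where $\psi\in\test$ equals $1$ on a sufficiently large ball. Thus
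$$\Lambda_R(x+\I y)=R^{1-n}\int k_y\Big(\frac{x-t}R\Big)\diff\mu(t),$$
with $k_y$ in a bounded subset of $\Sch$. The third $x$-derivatives of $\Lambda_R$ are bounded by $M\int(R+|x-t|)^{-n-2}\diff\mu(t)$, which tends to $0$ locally uniformly by \eqref{g1}. So $\partial_{x_l}w$ is pluriharmonic.

The functions $F_{jl}:=2\I\,\partial_{z_j}\partial_{x_l}w$ are therefore holomorphic. They are symmetric in $j$ and $l$, because $\partial_{y_j}\partial_{x_l}-\partial_{y_l}\partial_{x_j}$ annihilates every $\mu(x+ry)$. Also $\partial_{z_k}F_{jl}=\partial_{x_k}F_{jl}$ is symmetric in $k$ and $l$. As $T$ is convex, there is a holomorphic $F$ with $\partial_j\partial_lF=F_{jl}$. The real functions $\partial_{x_l}(\Im F-w)$ are annihilated by all $\partial_{z_j}$, so they are constant. After adding a linear function to $F$, we have
$$\Im F=w+v$$
with a distribution $v$ that depends on $y$ only.

Let $\omega\in\test(\R^n)$ be a probability density, and put $g(x):=\int\omega(t-x)\diff\mu(t)$. Averaging the last identity in $x$ gives $U=W+v$, where
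$$U(z):=\int\Im F(z+t)\omega(t)\diff t,\qquad W(x+\I y):=\frac1\pi\int_\R\frac{g(x+ry)}{1+r^2}\diff r.$$
Each derivative of $g$ at $x$ is bounded by a multiple of $\mu(x+\supp\omega)$. By \eqref{g2}, the function $W$ and its $x$-derivatives are bounded on bounded subsets of $T$. To see this, treat $|ry|\leq1$ and $|ry|>1$ separately and rescale $r$ in the second region. In particular, $v$ is a function. Since $U$ is pluriharmonic,
$$\partial_{y_j}\partial_{y_l}U=-\partial_{x_j}\partial_{x_l}U=-\partial_{x_j}\partial_{x_l}W.$$
Hence $y\mapsto U(\I y)$ is Lipschitz on bounded subsets of $C$, and it has a limit $U_0$ at $y=0$.

For a unit vector $y\in C$, the function $\lambda\mapsto W(\lambda y)$ on $\C^+$ is the Poisson integral of $r\mapsto g(ry)$. So, for almost every such $y$, the function $(U-W)(\lambda y)$ is harmonic and depends only on $\Im\lambda$. It follows that, almost everywhere,
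$$v(sy)=v_0+s\,v_1(y),\qquad v_0=U_0-g(0),\qquad v_1(y)=U(\I y)-W(\I y)-v_0.$$
The function $v_1$ is bounded. The constant $v_0$ does not depend on $\omega$, because $v$ does not.

Choose $b$ in the interior of $\Gamma$ so large that $b\cdot y\geq|v_1(y)|$ for all unit vectors $y\in C$, and let $q:=F-\I v_0+b\cdot z$. Then $\Im q\geq w\geq0$. Finally,
$$\lim_{s\downarrow0}\int\Im q(t+\I s\be)\omega(t)\diff t=U_0-v_0=g(0)=\int\omega\diff\mu$$
for every $\omega$ as above. So $\mu$ is the boundary measure of $q$.
\end{proof}

For an orthant, conditions \eqref{growth} and \eqref{spec} already characterize the representing measures \cite{NS}. This literal statement is false for general cones.

\begin{example}
Let $C$ be the cone of Example \ref{light}. For $0<\varepsilon<1$, the function
$$\int_0^1\left(\frac\varepsilon{z_0-z_1}+\frac s{z_0}\right)^{-1}\diff s=z_0\log\frac{(1+\varepsilon)z_0-z_1}{z_0}-z_0\log\varepsilon$$
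lies in $\HN(T)$. Its measure $\mu_\varepsilon$ is $\pi|t_0|\diff t$ restricted to $\{t_1/t_0>1+\varepsilon\}$. By \eqref{div}, the contributions of $z_0\log\varepsilon$ to the two sides of \eqref{poisson} cancel. What remains of the indicator in \eqref{eqlight} is $\log(1+\varepsilon-\cos s)$, which is bounded in $L^1(0,2\pi)$. Hence $\pois[\mu_\varepsilon]$ is locally bounded, uniformly in $\varepsilon$.

The increasing limit $\mathrm d\mu=\pi|t_0|\chi_{\{t_1/t_0>1\}}\diff t$ thus satisfies \eqref{growth}, \eqref{g1} and \eqref{spec}. But the unit ball centred at $(r,r,0)$ has $\mu$-measure comparable to $|r|$ for large $|r|$. By Fatou's lemma, \eqref{g2} fails as $y\to(1,1,0)/\sqrt2$. So $\mu$ is not a representing measure.
\end{example}

Our last example explains why Theorem \ref{measures} is stated for tubes. On a general Siegel domain, no combination of linear conditions and upper growth bounds characterizes the representing measures among the positive ones.

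\begin{example}\label{typeII}
Let $m=n=2$ and $\Phi(\zeta)=(|\zeta_1|^2,|\zeta_2|^2)$, and let $C$ strictly contain the open first quadrant. Write $\mathrm d\mu_b:=b\cdot\Phi(\zeta)\diff t$. For $b\in\Gamma$ this is the boundary measure of $b\cdot z$. Choose $b\in[0,\infty)^2\setminus\Gamma$, and $b'\in\Gamma$ with $b+b'\in\Gamma$. The positive measure $\mu_b=\mu_{b+b'}-\mu_{b'}$ is a difference of two representing measures and is dominated by the first. If it represented a function $q$, then Proposition \ref{fibre}, applied to $(b+b')\cdot z$ and $q+b'\cdot z$, would give $q=a+b\cdot z$. This is impossible, since $b\notin\Gamma$.
\end{example}

\section*{Conclusion}

Theorem \ref{main} extends the characterization of Luger and Nedic to all Siegel domains and expresses each part of the data through the function. The linear term of the classical theory is a special case of a surface integral over $\partial\Gamma$. By Theorem \ref{class}, it suffices exactly on the products of half-planes with a domain whose cone is generated by its Hermitian map.

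On tubes, Theorem \ref{measures} and Proposition \ref{fibre} parametrize the whole class by a measure and finitely many real numbers. For $m\geq1$ our description is the joint condition \eqref{nevcond} on $\beta$ and $\mu$, and Example \ref{typeII} shows that a description of the kind in Theorem \ref{measures} cannot hold there in general.

\end{document}
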